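# Stresses in silos: A bound on the elastic overshoot and the exact solution of the hyperbolic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate, with a rigorous error bound, the mass supported by the base of an overloaded elastic column that slides in a rigid cylinder between frictionless plates. The medium may have any uniaxial anisotropy for which its response to a line load has a single peak. For a given medium, the overshoot of the supported mass is *cubic* in the wall friction $\mu$ at small $\mu$. Tuning the anisotropy can raise it to order $\mu^2$, but no further. For a published experiment showing a 20% overshoot, no medium of this class can reach 4.4%. We also solve the competing hyperbolic (OSL) model in three dimensions. With the parameters previously fitted to silo data it is unstable at short wavelengths. A different hoop stress removes the instability and gives an overshoot of order at least $\mu^2$.

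PACS numbers: 45.70.Cc, 46.25.-y

Grains stored in a tube rest partly on its walls. In Janssen's theory [1], the mass $M_e$ felt by the base tends exponentially to a limit $M_\infty$ as the poured mass $M_t$ grows. If a piston of mass $Q=M_\infty$ is put on top, $M_e$ should not depend on $M_t$ at all. Vanel *et al.* [2] discovered that an overloaded column instead shows a maximum, or 'overshoot'. They reproduced it by integrating numerically the hyperbolic 'oriented stress linearity' (OSL) model [3]. They suggested that the effect might be a severe test of other theories, and asked whether elasticity could explain it.

The closest answers are those of Ovarlez, Fond and Clément [4] and of Ovarlez and Clément [5]. They measured an overshoot of about 20%. Their finite-element calculations showed that an isotropic elastic column also overshoots, but some thirty times less. They proposed an empirical scaling with wall friction, and the anisotropic media they tried did not close the gap. A finite set of calculations cannot, however, exclude a whole family of materials. Earlier analytical work on the elastic column covers the saturated state [4,5] and the slender limit, where Janssen's law is recovered [6]. Neither contains the overshoot.

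In this Letter we obtain the whole elastic curve $M_e(M_t,Q)$, with an error bound that is *uniform* in the height and in the anisotropy [Eq. (12)]. From it follow an upper bound on the overshoot [Eq. (15)], its exact small-friction law [Eq. (18)], and its asymptotically largest value over all admissible media [Eq. (19)]. At the end we solve the OSL model in the cylinder and compare the two theories.

First we specify the elastic problem. The column has radius $R$, height $H$ and density $\rho$. The $z$ axis points downwards, compression is positive, and $-\mathbf u$ is the axisymmetric displacement. The medium is homogeneous and transversely isotropic about the vertical. With $e_h=r^{-1}\partial_r(ru_r)$, $e_v=\partial_zu_z$ and $\Sigma=C_{11}e_h+C_{13}e_v$, Hooke's law reads

$$
\begin{aligned}
\sigma_{rr}&=\Sigma-(C_{11}-C_{12})u_r/r, &\sigma_{\theta\theta}&=\Sigma-(C_{11}-C_{12})\partial_ru_r,\\
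\sigma_{zz}&=C_{13}e_h+C_{33}e_v, &\sigma_{rz}&=C_{44}(\partial_zu_r+\partial_ru_z).
\end{aligned}
$$

Equilibrium becomes

$$
\partial_r\Sigma+\partial_z\sigma_{rz}=0,\qquad r^{-1}\partial_r(r\sigma_{rz})+\partial_z\sigma_{zz}=\rho g. \tag{1}
$$

The wall is rigid and friction is fully mobilized, so $u_r=0$ and $\sigma_{rz}=\mu\sigma_{rr}$ at $r=R$. The piston and the base are rigid and frictionless, so $\partial_ru_z=\sigma_{rz}=0$ at $z=0,H$. Writing $d=C_{11}C_{33}-C_{13}^2$, we define

$$
K=\frac{C_{13}}{C_{33}},\qquad a=\frac{d-2C_{13}C_{44}}{C_{11}C_{44}},\qquad b=\frac{C_{33}}{C_{11}},\qquad \epsilon=\frac{K\mu^2}{2}.
$$

We call a medium *admissible* if its elastic energy is positive definite (hence $K\sqrt b<1$), $K>0$, and $a\ge0$. The last condition says precisely that the response of a half-space to a vertical line load has one peak rather than two [7]. A single peak is what is measured under localized loads on disordered packings [8]. An isotropic medium of Poisson ratio $\nu$ has $a=2$, $b=1$ and $K=\nu/(1-\nu)$. We assume $\epsilon\le1/2$ throughout.

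We begin by averaging over the section, in the spirit of Cowin's treatment of Janssen's formula [9]. Since $u_r(R)=0$, the average $\overline{e_h}$ vanishes, and so $\overline\Sigma=K\overline{\sigma_{zz}}$. Multiplying the first of Eqs. (1) by $r^2/R^2$ and integrating over $r$ gives

$$
\sigma_{rr}(R)=K\overline{\sigma_{zz}}-\frac{dS}{dz},\qquad S=\frac1{R^2}\int_0^Rr^2\sigma_{rz}\,dr .
$$

Let $\lambda=R/2K\mu$ and $M_J=\rho\pi R^2\lambda$ be Janssen's length and mass. Put $x=z/\lambda$, $X=H/\lambda=M_t/M_J$ and $q=Q/M_J$. The reduced stresses $P=\overline{\sigma_{zz}}/\rho g\lambda$, $\tau=2\sigma_{rz}(R)/\rho gR$ and $s=8S/\rho gR^2$ then obey, exactly,

$$
P'+\tau=1,\qquad \tau=P-\epsilon s', \tag{2}
$$

with $P(0)=q$, $P(X)=M_e/M_J$, and $s=0$ at both ends. Janssen's theory amounts to dropping $\epsilon s'$.

To close Eqs. (2) we express $s$ in terms of $\tau$. For $k=n\pi/H$, project $\sigma_{rz}$ on $\sin kz$, with coefficient $T(r)$, and project $u_r,e_h,e_v,\Sigma,\sigma_{zz}$ on $\cos kz$. The conditions on the plates remove all boundary terms. With $DT=[(rT)'/r]'$, the coefficients satisfy

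$$
\Sigma'=-kT,\qquad k\sigma_{zz}'=DT,\qquad T/C_{44}=-ku_r+e_v'/k .
$$

Inverting Hooke's law gives $e_v=(C_{11}\sigma_{zz}-C_{13}\Sigma)/d$ and $e_h=(C_{33}\Sigma-C_{13}\sigma_{zz})/d$. The first relation yields

$$
(k^3d/C_{11})\,u_r=DT-k^2(a+Kb)T .
$$

Since $Du_r=e_h'$ and $u_r(R)=0$, the second then yields

$$
D^2T-ak^2DT+bk^4T=0,\qquad DT=k^2(a+Kb)T\ \text{ at } r=R. \tag{3}
$$

We solve Eq. (3) in units where $R=1$. Let $j_m$ be the positive zeros of $J_1$, for which $j_m>m\pi$, $\sum j_m^{-2}=1/8$ and $\sum j_m^{-4}=1/192$ [10]. Write $F_m=\int_0^1F J_1(j_mr)\,r\,dr$, and let $r_m$ be this coefficient for $F=r$. Green's formula gives $(DF)_m=-j_m^2[F_m-r_mF(1)]$. Applying it twice to Eq. (3), we find

$$
T_m=r_mT(1)\,\frac{j_m^4-Kbk^2j_m^2}{j_m^4+ak^2j_m^2+bk^4}.
$$

Parseval's formula gives $S=\sum_m2T_m/(j_m^2r_m)$. Therefore $s=\mathcal H\tau$, where $\mathcal H$ multiplies the mode $\sin k_nx$, with $k_n=n\pi/X$, by $h_n=h(2K\mu k_n)$, and

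$$
h(y)=8\sum_{m\ge1}\frac{j_m^2-Kby^2}{j_m^4+aj_m^2y^2+by^4}. \tag{4}
$$

The reason that anisotropy cannot produce a large effect is that, *for every admissible medium*,

$$
0<h(y)\le1 . \tag{5}
$$

The upper bound holds because the $m$th term is at most $8/j_m^2$. That term is also at most $16/(j_m^2+\sqrt b\,y^2)$, so $h(y)\le8/(b^{1/4}y)$.

The lower bound needs more care, since the terms change sign. Define $\alpha_{1,2}$, with positive real parts, by $\alpha_1^2+\alpha_2^2=a$ and $\alpha_1\alpha_2=\sqrt b$. Because $a\ge0$, they are either real, or complex conjugates with $|\arg\alpha_i|\le\pi/4$. Introduce

$$
G(w)=\frac{I_2(w)}{I_1(w)}=\sum_m\frac{2w}{w^2+j_m^2},\qquad G'=1-G^2-\frac{3G}{w}.
$$

Replacing $Kb$ by the larger number $\sqrt b$ in Eq. (4) gives, for $y>0$,

$$
h(y)>4\,\frac{G(\alpha_1y)-G(\alpha_2y)}{(\alpha_1-\alpha_2)y},
$$

where the quotient is a derivative if $\alpha_1=\alpha_2$. It is enough to prove that $\operatorname{Im}G>0$ for $0<\arg w\le\pi/4$. This settles the complex case directly. It also gives $G'\ge0$ on the positive axis by continuity, which settles the real case.

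Follow the ray $w=|w|e^{i\vartheta}$ outwards. At first $G\simeq w/4$ has a positive imaginary part. Suppose that this part has a first zero. There $G$ is real, and the differential equation gives

$$
0\ge \frac{d\operatorname{Im}G}{d|w|}=(1-G^2)\sin\vartheta .
$$

On the other hand $\operatorname{Re}w^2\ge0$, so $|w^2+j^2|$ increases with $j$. Using $j_m>m\pi$,

$$
0<-\operatorname{Im}\frac Gw=\sum_m\frac{2\operatorname{Im}w^2}{|w^2+j_m^2|^2}<\frac2\pi\int_0^\infty\frac{\operatorname{Im}w^2\,dj}{|w^2+j^2|^2}=-\operatorname{Im}\frac1w .
$$

For real $G$ this means $0<G<1$, a contradiction. Equation (5) is proved.

We can now treat Eqs. (2). Let $Vf(x)=\int_0^xe^{x'-x}f(x')\,dx'$, and let $P_J=1+(q-1)e^{-x}$ be Janssen's profile. The function $Y=P-\epsilon s$ obeys $Y'+Y=1-\epsilon s$ with $Y(0)=q$, so $Y=P_J-\epsilon Vs$. Hence

$$
\mathcal As\equiv\mathcal H^{-1}s+\epsilon s'-\epsilon(1-V)s=P_J,\qquad \frac{M_e}{M_J}=P_J(X)-\epsilon\,(Vs)(X). \tag{6}
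$$

The stresses may be singular where the plates meet the wall, so we read Eq. (6) in the weak sense. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(0,X)$, and let $s_n$ be the orthonormal sine coefficients of $s$. We work with the norm

$$
\|s\|_*^2=\sum_n s_n^2/h_n=\sum_nh_n\tau_n^2\ \ge\ \|s\|^2 .
$$

Any solution of finite elastic energy has $\sum\tau_n^2/n<\infty$. Since $h_n=O(1/n)$, it has finite $\|s\|_*$. The same estimate shows that $\|s\|_*^2$ controls $\sum ns_n^2$, which defines the interpolation space $H^{1/2}_{00}$ [11]. Functions in this space vanish at the ends in the sense of local averages, and the end values in Eqs. (2) are understood in that sense. The form $\langle f,s'\rangle$ is antisymmetric and bounded there, by interpolation between the bounds $\|f\|\,\|s'\|$ and $\|f'\|\,\|s\|$.

The operator $1-V$ is a contraction. Indeed, $f=Vs$ has $f'=(1-V)s$ and $\|s\|^2=\|f'\|^2+\|f\|^2+f(X)^2$. It follows that

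$$
\langle s,\mathcal As\rangle=\|s\|_*^2-\epsilon\langle s,(1-V)s\rangle\ge(1-\epsilon)\|s\|_*^2 . \tag{7}
$$

By the Lax–Milgram theorem, Eq. (6) has exactly one solution at every height.

Set $\chi=e^{-x}$, $\tilde\chi=e^{x-X}$ and $\phi=\mathcal A^{-1}\chi$. The reflection $x\to X-x$ turns $\mathcal A$ into its adjoint. Thus $(Vs)(X)=\langle\tilde\chi,\mathcal A^{-1}P_J\rangle=\langle\phi,1+(q-1)\tilde\chi\rangle$, and

$$
\frac{M_e}{M_J}=1+(q-1)e^{-X}-\epsilon\langle1,\phi\rangle-\epsilon(q-1)\langle\tilde\chi,\phi\rangle . \tag{8}
$$

Equation (7) gives $\|\phi\|_*\le1/[\sqrt2(1-\epsilon)]$, so that $|\langle\tilde\chi,\phi\rangle|\le1/[2(1-\epsilon)]$.

For the other term write $\phi=\mathcal H\chi+\psi$. The sine coefficients of the constant 1 are $\sqrt{8/X}/k_n$ for odd $n$, and zero otherwise. We shall repeatedly use the elementary sum

$$
\sum_{n\ \rm odd}\frac1{1+\ell^2k_n^2}=\frac X{4\ell}\tanh\frac X{2\ell}. \tag{9}
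$$

The main part of $\langle1,\phi\rangle$ is

$$
c(X)=\langle1,\mathcal H\chi\rangle=\frac{4(1+e^{-X})}{X}\sum_{n\ \rm odd}\frac{h_n}{1+k_n^2}. \tag{10}
$$

By Eqs. (5) and (9), $0\le c(X)\le1-e^{-X}$. For tall columns $c$ tends to

$$
c_\infty=\frac2\pi\int_0^\infty \frac{h(2K\mu k)}{1+k^2}\,dk\le1 .
$$

Two estimates control $\psi$. The first uses Eq. (7) with $s=\phi$:

$$
\|\psi\|_*^2+\|\phi\|_*^2=\langle\chi,\mathcal H\chi\rangle+2\epsilon\langle\phi,(1-V)\phi\rangle\le\frac{1+\epsilon^2}{2(1-\epsilon)^2}.
$$

For the second, note that $\mathcal A\phi=\chi$ can be written $\mathcal H^{-1}\psi=-\epsilon[(1-V)\phi]'$. Thus $\psi_n=\epsilon h_nk_n\gamma_n$, where the $\gamma_n$ are the cosine coefficients of $(1-V)\phi$, and $\sum\gamma_n^2\le\|\phi\|_*^2$. Since $h_n\le1$, the two estimates together give

$$
\sum_n\psi_n^2\left(1+\frac1{\epsilon^2k_n^2}\right)\le\frac{1+\epsilon^2}{2(1-\epsilon)^2}.
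$$

The Cauchy–Schwarz inequality and Eq. (9) now yield

$$
\langle1,\psi\rangle^2\le\frac{1+\epsilon^2}{2(1-\epsilon)^2}\,\frac8X\sum_{n\ \rm odd}\frac{\epsilon^2}{1+\epsilon^2k_n^2}\le\frac{\epsilon(1+\epsilon^2)}{(1-\epsilon)^2}. \tag{11}
$$

We conclude that, *for every admissible medium, every height and every overload*,

$$
\left|\frac{M_e}{M_J}-1-(q-1)e^{-X}+\epsilon c(X)\right|\le E_q\equiv\frac{2\epsilon^{3/2}\sqrt{1+\epsilon^2}+\epsilon|q-1|}{2(1-\epsilon)}. \tag{12}
$$

Our main results concern the overshoot. Call an overload *balanced* if $M_e$, which starts at $Q$, returns to $Q$ along some sequence of heights tending to infinity. For a curve that saturates, this is the experimental condition $Q=M_\infty$. Balanced loads exist: by Eq. (8), the value of $q$ for which $M_e=Q$ stays bounded as $X\to\infty$, and any accumulation point will do. The overshoot is $\Omega=\sup_X(M_e/Q-1)$.

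For a balanced load, Eq. (12) implies $|1-q-\epsilon c_\infty|\le E_q$. Inserting $|q-1|\le\epsilon+E_q$ into the definition of $E_q$, we obtain

$$
E_q\le E\equiv\frac{2\epsilon^{3/2}\sqrt{1+\epsilon^2}+\epsilon^2}{2-3\epsilon},\qquad 1-\epsilon-E\le q\le1+E . \tag{13}
$$

A second use of Eq. (12) gives the shape of the curve:

$$
\left|\frac{M_e-Q}{M_J}-\epsilon\,\omega(X)\right|\le2E,\qquad \omega(X)=c_\infty(1-e^{-X})-c(X). \tag{14}
$$

Since $\omega\le1$, every admissible medium obeys

$$
\boxed{\ \Omega\le\frac{\epsilon+2E}{1-\epsilon-E}=\frac{K\mu^2}{2}\left[1+O(\sqrt\epsilon)\right]\ } \tag{15}
$$

whenever the denominator is positive, as it is for $\epsilon\le0.3$.

This bound can be tested without any fitting, because the balanced load itself fixes $K$: by definition, $\epsilon=q\,\rho\pi R^3\mu/4Q$. The experiment of Refs. [4,5] has $R=19$ mm, $Q=80.5$ g and $\mu=0.25\pm0.02$. Its glass beads have packing fraction 0.59, so $\rho<1.6$ g/cm³. Thus $\epsilon\le0.029(1+E)$. Starting from $\epsilon\le1/2$, which allows any $K$ up to 13, three iterations of this inequality give $\epsilon<0.03$. Equation (15) then gives $\Omega<4.4\%$, whereas about 20% is measured. *No choice of the five elastic constants within the admissible class reproduces the experiment.* (For the rougher wall of Ref. [2], $\epsilon\simeq0.07$ and the bound is about 13%, so low friction makes the sharper test.)

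The profile $\omega$ can be written explicitly. Partial fractions in Eq. (4) give

$$
h(2K\mu k)=\sum_m\frac8{j_m^2}\sum_{i=1,2}\frac{B_i}{1+(\Lambda_ik/j_m)^2},
$$

where $\Lambda_i=2K\mu\alpha_i$, $B_1=(\alpha_1^2+Kb)/(\alpha_1^2-\alpha_2^2)$ and $B_2=1-B_1$. Equations (9) and (10) then lead to

$$
\omega=\sum_m\frac8{j_m^2}\sum_iB_i\,W(\Lambda_i/j_m),\qquad 
W(\ell)=\frac{(1+e^{-X})\,\ell}{1-\ell^2}\left[\tanh\frac X{2\ell}-\tanh\frac X2\right]. \tag{16}
$$

Equal roots are treated as a limit. For an isotropic medium the inner sum becomes $W+\frac12(1+K)\,\ell\,\partial_\ell W$, evaluated at $\ell=2K\mu/j_m$. Table 1 compares these formulas with the published finite-element results. The agreement is closer than our error bound guarantees.

| $\mu$ | $\nu$ | $M_J/M_\infty$, theory | $M_J/M_\infty$, Refs. [4,5] | $\Omega$, theory | $\Omega$, Refs. [4,5] |
|---|---|---|---|---|---|
| 0.25 | 0.46 | 1.02 | 1.02 | 0.5% | 0.5–0.7% |
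| 0.50 | 0.45 | 1.09 | 1.09 | 2.7% | 3% |

Table 1. Isotropic columns. 'Theory' means $M_\infty/M_J=1-\epsilon c_\infty$ and $\Omega=\epsilon\max\omega/(1-\epsilon c_\infty)$. The range 0.5–0.7% is the measured 20% divided by the factor 30–40 reported in Ref. [4].

Consider next a fixed medium and let $\mu\to0$. The error estimate can then be improved. We have $h(y)^2\le C/(1+y^2)$, with $C$ depending only on the medium. From $\psi_n=\epsilon h_nk_n\gamma_n$ and Eq. (9),

$$
\langle1,\psi\rangle^2\le\epsilon^2\|\phi\|_*^2\,\frac8X\sum_{n\ \rm odd}h_n^2=O(\mu^3).
$$

Using this in place of Eq. (11) makes the error in Eq. (14) $O(\mu^{7/2})$. Replacing $1-\ell^2$ by 1 in Eq. (16) changes $\omega$ by $O(\mu^3)$, and $q=1+O(\mu^2)$. Hence, uniformly in the height,

$$
\frac{M_e}Q-1=K^2\mu^3\left[(1+e^{-X})\Phi(H/R)-(1-e^{-X})\Phi(\infty)\right]+O(\mu^{7/2}), \tag{17}
$$

where

$$
\Phi(t)=\sum_m\frac8{j_m^3}\sum_iB_i\alpha_i\tanh\frac{j_mt}{2\alpha_i},\qquad 
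\Phi(\infty)=\frac{a+\sqrt b+Kb}{\sqrt{a+2\sqrt b}}\sum_m\frac8{j_m^3}>0 .
$$

The curve therefore rises over a height of order $R$ and relaxes over the Janssen length. This proves that every admissible medium is nonmonotonic at small friction, which answers the qualitative question of Ref. [2] analytically.

The bracket in Eq. (17) never exceeds $2\sup\Phi$. Since $\Phi(t)$ converges exponentially, the bracket comes within $O(\mu\ln\mu^{-1})$ of that value at some $H/R=O(\ln\mu^{-1})$. In the isotropic case the inner sum in $\Phi$ is $\frac12[(3+K)\tanh u-(1+K)u\operatorname{sech}^2u]$, with $u=j_mt/2$, so the supremum is $\Phi(\infty)$. With $\sum j_m^{-3}\simeq0.02275$ we obtain

$$
\Omega=2K^2\mu^3\sup\Phi+O(\mu^{7/2}),\qquad \Omega_{\rm iso}\simeq0.182\,K^2(3+K)\,\mu^3 . \tag{18}
$$

Equation (18) is one power of $\mu$ below Eq. (15), but the order of Eq. (15) cannot be improved. The largest overshoot among all admissible media with a given small $\epsilon$ is

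$$
\Omega_{\max}=C_*\epsilon+O(\epsilon^{4/3}),\qquad C_*=\sup_{\Lambda,X>0}\sum_m\frac8{j_m^2}W(\Lambda/j_m),\qquad 0.15<C_*<0.45 . \tag{19}
$$

To see this, first note that $0\le W<0.448$ for $\ell>0$. This follows from $u\operatorname{sech}^2u<0.448$, which bounds the difference of the two $\tanh$ by $0.448|\ln\ell|$, and from $\ell|\ln\ell|\le|1-\ell^2|/2$. The lower bound on $C_*$ comes from the term $m=1$ alone, with $\Lambda=j_1$, $X=1.3$ and $W(1)=X/(1+e^X)$.

Now order the roots so that $|\Lambda_1|\ge|\Lambda_2|$, and observe that $\Lambda_1\Lambda_2=8\epsilon K\sqrt b<8\epsilon$. If $|\Lambda_1|\ge\epsilon^{1/3}$ and $\epsilon$ is small, the roots are real and $|B_2|\le\alpha_2/(\alpha_1-\alpha_2)=O(\epsilon^{1/3})$. To this accuracy $\omega$ equals the sum in Eq. (19) with $\Lambda=\Lambda_1$, and every such $\Lambda_1$ is reached by lowering $C_{44}$. If instead $|\Lambda_1|<\epsilon^{1/3}$, Eq. (4) gives $1-h(y)\le(a+\frac32\sqrt b)\,y^2/24$, so that $1-h_n\le\min(1,|\Lambda_1|^2k_n^2)$. Then by Eq. (9)

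$$
\omega\le\frac8X\sum_{n\ \rm odd}\frac{1-h_n}{k_n^2}\le4|\Lambda_1|<4\epsilon^{1/3}.
$$

Together with Eq. (14), these two cases prove Eq. (19). The extremal media are very soft in shear, so that the influence of the plates extends over a whole Janssen length.

How does the hyperbolic model compare? It replaces Hooke's law by $\sigma_{rr}=\eta_1\sigma_{zz}+\eta_2\sigma_{rz}$, where we take $\eta_1>0$ and $\mu\eta_2<1$. It was solved exactly in two dimensions [2,3], but in Ref. [2] only numerically in three, where the hoop stress must also be prescribed. We set

$$
\sigma_{\theta\theta}=\sigma_{rr}-\xi\eta_2\sigma_{rz},\qquad 0\le\xi\le1 .
$$

Reference [2] chose $\xi=0$, and expected the choice to matter little. The top carries a uniform normal stress and no shear, and nothing is imposed at the base. At the wall, $\sigma_{zz}=\kappa\sigma_{rz}$ with $\kappa=(1-\mu\eta_2)/\mu\eta_1$.

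Let $Z$ and $T$ now denote the Laplace transforms in $z$ of $\sigma_{zz}$ and $\sigma_{rz}$, and put $F=Qg/\pi R^2+\rho g/p$. Equilibrium reads

$$
pZ+(rT)'/r=F,\qquad pT+\eta_1Z'+\eta_2(T'+\xi T/r)=0 .
$$

Eliminating $Z$ and writing $T=A\,r\,v(pr)$ gives, for $v(w)$,

$$
\eta_1(wv''+3v')-\eta_2[wv'+(1+\xi)v]-wv=0 .
$$

Let $\beta_+>0>\beta_-$ be the roots of $\eta_1\beta^2-\eta_2\beta-1=0$, and $\Delta=\beta_+-\beta_-$. The only solution with square-integrable stresses near the axis is a Kummer function:

$$
v(w)=e^{\beta_-w}\,{}_1F_1\!\left(\tfrac{3-\delta}2;3;\Delta w\right),\qquad \delta=\frac{(1-2\xi)\,\eta_2}{\sqrt{\eta_2^2+4\eta_1}}. \tag{20}
$$

The wall condition becomes $A\,N(pR)=F$, where $N(w)=(2+\kappa w)v+wv'$. Averaging $Z$ over the section, we find the exact solution

$$
\int_0^\infty M_e\,e^{-pH}dH=\left(Q+\frac{\rho\pi R^2}p\right)\frac{\tilde\lambda(p)}{1+p\tilde\lambda(p)},\qquad 
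\tilde\lambda(p)=\frac R2\left[\kappa+\frac{v'(pR)}{v(pR)}\right]. \tag{21}
$$

This is Janssen's formula with a screening length that depends on $p$.

The transform need not exist, however. Put $\zeta=\Delta w$ and $\alpha=(3-\delta)/2$. For large $\zeta$ in a sector around the positive imaginary axis [10],

$$
\tfrac12\,{}_1F_1(\alpha;3;\zeta)=\frac{e^\zeta\zeta^{\alpha-3}}{\Gamma(\alpha)}\left[1+O(\zeta^{-1})\right]+\frac{e^{i\pi\alpha}\zeta^{-\alpha}}{\Gamma(3-\alpha)}\left[1+O(\zeta^{-1})\right],
$$

and this expansion may be differentiated. Unless $\kappa+\beta_-=0$ (a perfectly absorbing wall), the equation $N=0$ therefore takes the form

$$
e^\zeta=\mathcal R\,\zeta^\delta\left[1+O(\zeta^{-1})\right],\qquad 
\mathcal R=-e^{i\pi\alpha}\frac{\Gamma(\alpha)}{\Gamma(3-\alpha)}\,\frac{\kappa+\beta_-}{\kappa+\beta_+}.
$$

By Rouché's theorem it has roots

$$
\zeta_l=2\pi il+\delta\ln(2\pi il)+\ln\mathcal R+o(1),\qquad l\to\infty . \tag{22}
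$$

For $\delta>0$ their real parts tend to $+\infty$. At these points $AN=F$ has no solution, because $F\ne0$ for $\operatorname{Re}p>0$. So the Laplace transform cannot converge in any right half-plane. *For $\delta>0$ the model has no solution whose mean-square stress over the section stays bounded, or even grows at most exponentially, with depth.*

The four fits of Ref. [2] have $\delta=0.57$, $0.52$, $0.45$ and $0.25$, and all have $\kappa+\beta_->0$. They are all in this regime. The cause is focusing on the axis. The two terms of the expansion describe an ingoing wave of amplitude $r^{-(1+\delta)/2}$ and an outgoing wave of amplitude $r^{-(1-\delta)/2}$, so short waves gain more on the way in than they lose on the way out. Any numerical grid cuts off the shortest of them.

The choice $\xi=1/2$ makes $\delta=0$ and removes the instability. For any deviation from the saturated state, integration by parts then gives

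$$
\frac d{dz}\int_0^R\left(\eta_1\sigma_{zz}^2+\sigma_{rz}^2\right)r\,dr=-R\left(\frac2\mu-\eta_2\right)\sigma_{rz}(R)^2\le0 .
$$

Equation (21) thus holds for all $\operatorname{Re}p>0$. The Kummer function reduces to a Bessel function, and

$$
\tilde\lambda(p)=\lambda_0+\frac{R\Delta}4\,G\!\left(\frac{pR\Delta}2\right),\qquad \lambda_0=\frac{R(2-\mu\eta_2)}{4\mu\eta_1}.
$$

Take $Q=M_\infty=\rho\pi R^2\lambda_0$. For any $p>0$, the average of $M_e/Q-1$ with weight $pe^{-pH}$ cannot exceed $\Omega$. By Eq. (21),

$$
\Omega\ge\frac{\tilde\lambda(p)-\lambda_0}{\lambda_0\,[1+p\tilde\lambda(p)]}>0 . \tag{23}
$$

With $p=1/R$, the right-hand side is $\eta_1^2\,\Delta\,G(\Delta/2)\,\mu^2+O(\mu^3)$. The stable hyperbolic model therefore always overshoots, and by an amount of order at least $\mu^2$.

We have shown that the overshoot separates the two descriptions through its dependence on wall friction. For a given material it is cubic in elasticity, and at least quadratic in size in the stable OSL model. Changing only the wall, at fixed preparation, would test this difference. We have also shown that the measured amplitude is beyond the reach of the entire admissible elastic family, and not only of the members that have been simulated.

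The limits of this conclusion should be kept in mind. Our proof does not cover media with a two-peaked response ($a<0$), or incomplete mobilization of wall friction. Nor does it cover rough plates, although Ref. [4] found numerically that these make no appreciable difference. It does allow the elastic constants to depend on the overload, provided they are uniform and the same at all heights, since Eq. (15) involves a single value of $Q$. Stiffnesses that vary with depth or with local stress remain possible. A modified layer under the piston was proposed in Refs. [4,5], and a depth-dependent redirection of stress has been observed in two dimensions [12]. Equation (15) shows that some such departure from the assumptions made here is necessary.
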